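\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\avg}{avg}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\title[Sharp multifrequency stability]{Sharp stability for the one-dimensional multifrequency inverse medium problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A refractive index on the line is to be recovered from its reflection coefficient, which is known up to an error $\eps$ on a frequency band $(0,k_0)$. We find the best possible stability estimate in the supremum norm, up to constant factors, for every $\eps$, every $k_0$ and every H\"older smoothness $s>0$. For $s\ge1$ it is $\eps L+\Lambda^{-s}$, where $L=\ln(1/\eps)$ and $\Lambda=1+k_0+L/\ln(e+L/k_0)$. This improves both the H\"older and the double logarithmic estimates of Bao and Triki. For $s<1$ the stability stops increasing with the band, and is logarithmic even if all frequencies are measured. For $s<1/2$ the exponent $s$ drops to $2s(1+s)/3$.
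\end{abstract}

\maketitle

\noindent{\footnotesize{\bf AMS subject classifications.} 34A55, 34L25, 35R30}

\noindent{\footnotesize{\bf Key words.} Inverse medium problem, Helmholtz equation, increasing stability, optimal estimates, H\"older coefficients.}

\section{Introduction}

This paper studies how accurately a one-dimensional medium is determined by the waves it reflects in a band of frequencies. Computations show that the reconstruction improves as the band widens \cite{CR,BLLT}. Our aim is to find the exact rate of this improvement, and the regularity of the medium that it requires.

The waves solve the Helmholtz equation
\begin{equation}\label{helm}
\phi''(x,k)+k^2(1+q(x))\phi(x,k)=0,\qquad x\in\R,
\end{equation}
where $q$ is real and supported in $[0,1]$. The total wave produced by incidence from the left is a multiple of $e^{ikx}$ for $x\ge1$, and equals $e^{ikx}+\mu(k)e^{-ikx}$ for $x\le0$. Here $\mu$ is the reflection coefficient, and the boundary impedance is
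\[
d(k)=\frac{\phi'(0,k)}{ik\phi(0,k)}=\frac{1-\mu(k)}{1+\mu(k)}.
\]
Incidence from the right reduces to this case by $x\mapsto1-x$. We consider the following problem.

\medskip
{\it Recover $q$ from the values of $\mu$, or of $d$, on $(0,k_0)$, known up to an error $\eps$.}
\medskip

Write $s=m+\alpha$ with an integer $m\ge0$ and $0<\alpha\le1$, and let $C^s=C^{m,\alpha}(\R)$. For $M>0$ and $n_0\in(0,1)$ put
\[
\Q=\{q\in C^s:\ \supp q\subset[0,1],\ \|q\|_{C^s}\le M,\ 1+q\ge n_0\}.
\]
Objects attached to a second medium $\tilde q$ carry a tilde. Since $\re d>0$, we have $|\mu-\tilde\mu|\le2|d-\tilde d|$.

The closest earlier work is that of Bao and Triki \cite{BT}, which builds on the trace formula of Chen and Rokhlin \cite{CR}. They consider bounded sets of media in $C_0^{m+1}([0,1])$ with $m\ge4$; such a set lies in a class $\Q$ with $s=m+1$. Their main theorem is
\begin{equation}\label{BT}
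\|q-\tilde q\|_{L^\infty}\le C\|d-\tilde d\|_{L^\infty(0,k_0)}^{\frac m{m+1}w_0(k^\star,k_0)},
\end{equation}
where $k^\star$ is a point at which $|d-\tilde d|$ attains its maximum over $(0,\infty)$, and $w_0$ is a harmonic measure that decays exponentially in $k^\star$. The exponent therefore depends on the two media through data that are not measured. Their uniform estimate \cite[Theorem 1.2]{BT} is of order $\eps^{m/(m+1)}$ when $k_0\ge C\eps^{-1/m}$, and of order $(\ln\ln(1/\eps))^{-m^2/(m+1)}$ on a fixed band.

To state our results, let $0<\eps\le1/2$ and $0<k_0\le\infty$, and set
\[
L=\ln\frac1\eps,\qquad \Lambda=1+k_0+\frac{L}{\ln(e+L/k_0)},
\]
\begin{equation}\label{Omega}
\Omega_s(\eps,k_0)=
\begin{cases}
\eps L+\Lambda^{-s}, & s\ge1,\\[3pt]
\min\{\Lambda,L^{1/(1-s)}\}^{-s}, & 1/2\le s<1,\\[3pt]
\min\{\Lambda,L^{1/(1-s)}\}^{-2s(1+s)/3}, & 0<s<1/2.
\end{cases}
\end{equation}
Throughout, $c$ and $C$ denote positive constants that depend only on $s$, $M$ and $n_0$.

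\begin{theorem}\label{upper}
Let $s>0$ and $q,\tilde q\in\Q$. If $\|d-\tilde d\|_{L^\infty(0,k_0)}\le\eps$, or more generally if $\|\mu-\tilde\mu\|_{L^\infty(0,k_0)}\le2\eps$, then
\[
\|q-\tilde q\|_{L^\infty(\R)}\le C\,\Omega_s(\eps,k_0).
\]
\end{theorem}

\begin{remark}
Take $s=m+1$. On a fixed band the bound is of order $(\ln L/L)^{m+1}$, instead of $(\ln L)^{-m^2/(m+1)}$. Once $k_0\ge\eps^{-1/(m+1)}$ it is of order $\eps\ln(1/\eps)$, instead of $\eps^{m/(m+1)}$. Combining the case $k_0=\infty$ with the continuation estimate \cite[Theorem 4.1]{BT} also replaces the factor $m/(m+1)$ in \eqref{BT} by any number less than one.
\end{remark}

Our second result shows that Theorem \ref{upper} cannot be improved for any value of the parameters.

\begin{theorem}\label{lower}
Let $s>0$. For all $0<\eps\le1/2$ and $0<k_0\le\infty$ there are $q,\tilde q\in\Q$ such that
\[
\|d-\tilde d\|_{L^\infty(0,k_0)}\le\eps,\qquad \|q-\tilde q\|_{L^\infty(\R)}\ge c\,\Omega_s(\eps,k_0).
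\]
\end{theorem}

\begin{remark}
In particular, no H\"older estimate holds uniformly in $\Q$ on a bounded band, and no Lipschitz estimate holds even for $k_0=\infty$. The thresholds in \eqref{Omega} are nonlinear effects, and the examples of Section \ref{sec:lower} explain them. If $s<1$, a periodic layer with amplitude $N^{-s}$ and period $1/N$ is an almost perfect mirror on a band of width $N^{1-s}$, and it can hide what lies behind it. If $s<1/2$, a hidden layer of the same size shifts the phase at frequency $k$ by about $N^{-2-2s}k^3$. This distorts the image of objects of width $N^{-2(1+s)/3}$, which is much larger than $1/N$.
\end{remark}

For the Schr\"odinger equation, stability with data on a bounded energy interval goes back to Marchenko \cite{Mar} and to Lundina and Marchenko \cite{LM}; see also \cite{Hi} for the scattering transform on the line and \cite{SWG} for layer stripping in \eqref{helm}. Increasing stability for linear source problems was proved in \cite{BLT,CIL}, and a recent result on potential scattering in three dimensions is \cite{QXZ}. Our continuation in the frequency is the polynomial extrapolation used by Demanet and Townsend \cite{DT} and by Isaev and Novikov \cite{IN}. An effective bandwidth of the form $L/\ln(2+L/k)$ appears for a linear diffusion problem in \cite{QXZZ}. We do not know of an earlier sharp estimate for \eqref{helm}.

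Several other ideas are borrowed. The matrix that compares two media comes from the method of spectral mappings \cite{FY}. Proving instability by counting parameters is in the spirit of Mandache \cite{Man}. Castro and Zuazua \cite{CZ} used oscillating H\"older densities to trap waves, and the dispersion caused by a microstructure was described by Santosa and Symes \cite{SS}. The parametrization of compactly supported Dirac potentials by one scattering coefficient is found in Korotyaev and Mokeev \cite{KM}, and the trace formulas in the Appendix are variants of those in \cite{Cr,GS}. Apart from textbook facts, the only result used without proof is the classical inverse scattering theorem stated in the Appendix. It is needed only for Theorem \ref{lower} with $s<1$.

Section \ref{sec:imp} collects estimates for the impedance functions. In Section \ref{sec:comp} we compare two media whose data are close on a long interval. Theorems \ref{upper} and \ref{lower} are proved in Sections \ref{sec:upper} and \ref{sec:lower}. The Appendix contains a lemma on harmonic functions and the construction of media with prescribed data.

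\section{Properties of the impedance functions}\label{sec:imp}

We use the notation
\[
n=\sqrt{1+q},\quad t(x)=\int_0^xn,\quad s_1=\min\{s,1\},\quad z=-ik,\quad \beta=\frac{|k|}{|\im k|}.
\]
The points $x,y$ vary in a bounded interval that depends only on $\Q$. We write $D(k,r)$ for the disc with center $k$ and radius $r$, $D_r=D(0,r)$, $D_r^+=D_r\cap\{\im k>0\}$, and $\avg$ for the mean with respect to area.

For $Y=(\phi,\phi'/(ik))^T$, equation \eqref{helm} becomes
\begin{equation}\label{sys}
Y'=ik\begin{pmatrix}0&1\\ n^2&0\end{pmatrix}Y.
\end{equation}
Let $T(x,k)$ be the fundamental matrix with $T(0,k)=I$. It is entire in $k$, $\det T=1$, and $\|T\|\le Ce^{C|k|}$. With $\Sigma=\operatorname{diag}(1,-1)$,
\begin{equation}\label{sym}
T(x,-k)=\Sigma T(x,k)\Sigma,\qquad T(x,-\bar k)=\overline{T(x,k)}.
\end{equation}
Every solution of \eqref{sys} satisfies
\begin{equation}\label{flux}
\big(\re(\overline{Y_1}Y_2)\big)'=-\im k\,(n^2|Y_1|^2+|Y_2|^2).
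\end{equation}

Let $F$ be the solution equal to $e^{ikx}(1,1)^T$ for $x\ge1$, and write $F(0,k)=(a+b,a-b)^T$. Then $a$ and $b$ are entire, $|a|+|b|\le Ce^{C|k|}$, and $b(0)=0$. By \eqref{flux}, $|a|>|b|$ for $\im k\ge0$, and $|a|^2-|b|^2=1$ for real $k$. We have $\mu=b/a$ and $\mu(-\bar k)=\overline{\mu(k)}$, and $|\mu(k)|\le C|k|$ for real $k$. For $\im k\ge0$ define
\[
V=T\binom1{-1}=v\binom1{-p_-},\qquad U=\frac Fa=T\binom{1+\mu}{1-\mu}=u\binom1{p_+}.
\]
By \eqref{flux}, $u$ and $v$ do not vanish, $\re p_\pm>0$, and $|v|^2\re p_-\ge1$ for $x\ge0$. The impedance functions $p_\pm$ satisfy $p_-=1$ for $x\le0$, $p_+=1$ for $x\ge1$, $p_+(0,k)=d(k)$, and
\begin{equation}\label{ric}
p_\pm'=\mp z(n^2-p_\pm^2),\quad v'=zp_-v,\quad u'=-zp_+u,\quad uv(p_++p_-)=2.
\end{equation}

\subsection*{High frequency behavior}
The following is a version of the WKB expansion of \cite{CR} for H\"older media. Define $e_0=n$ and
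\[
2ne_j=-e_{j-1}'-\sum_{i=1}^{j-1}e_ie_{j-i}\quad(1\le j\le m),\qquad S(x,z)=\sum_{j=0}^me_j(x)z^{-j}.
\]
Each $e_j$ is bounded in $C^{m-j,\alpha}$, and $S=1$ for $x\notin(0,1)$.

\begin{lemma}\label{wkb}
For $\im k>0$ we have $|p_\pm|\le C\beta$ and $|U||V|\le C\beta^3$. There is an integer $\nu=\nu(s)$ such that, if also $|k|\ge1$,
\[
|p_\pm(x,k)-S(x,\mp z)|\le C\beta^\nu|k|^{-s}.
\]
\end{lemma}

\begin{proof}
For $z>0$ the Riccati equations keep $p_\pm$ in $[\min n,\max n]$. The Schwarz--Pick lemma, applied at the points $k$ and $i|k|$, then gives $|p_\pm|\le C\beta$ and $\re p_\pm\ge c/\beta$. The last identity in \eqref{ric} gives the bound for $|U||V|$.

We prove the expansion for $p_-$; the case of $p_+$ is symmetric. Let $S^\sharp$ be obtained from $S$ by mollifying $e_m$ at the scale $1/|z|$. This changes $e_m$ by $O(|z|^{-\alpha})$, and the new coefficient has derivative $O(|z|^{1-\alpha})$. Hence $S^\sharp-S=O(|z|^{-s})$, $S^\sharp-n=O(|z|^{-s_1})$, and, by the recursion,
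\[
(S^\sharp)'-z\big(n^2-(S^\sharp)^2\big)=O(|z|^{1-s}).
\]
Thus $\rho=p_--S^\sharp$ vanishes for $x\le-1$ and solves $\rho'=-z(2S^\sharp+\rho)\rho+O(|z|^{1-s})$.

Suppose that $\beta^2\le c|z|^{s_1}$ with $c$ small. As long as $|\rho|\le\sqrt{n_0}/(2\beta)$, we have $\re\big(z(2S^\sharp+\rho)\big)\ge\sqrt{n_0}\re z$, and therefore
\[
|\rho|\le C|z|^{1-s}/\re z=C\beta|z|^{-s}<\sqrt{n_0}/(2\beta).
\]
By continuity this holds for all $x$. If $\beta^2>c|z|^{s_1}$, then $|p_--S|\le C\beta\le C\beta^{1+2s/s_1}|z|^{-s}$.
\end{proof}

\subsection*{Growth of the solutions}
For $\im k\ge0$ put $\gamma(x,k)=\ln|v(1+p_-)/2|$. This function is harmonic in $k$ and continuous up to the real axis. Since $\re p_->0$, it differs from $\ln|V|$ by a bounded amount.

\begin{lemma}\label{growth}
For $\im k\ge0$,
\begin{equation}\label{g1}
\big|\gamma(x,k)-\gamma(y,k)-(t(x)-t(y))\im k\big|\le C+C|x-y||k|^{1-s_1}.
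\end{equation}
If $s<1$, $x\ge0$ and $r\ge1$, then
\begin{equation}\label{g2}
\avg_{D_r^+}\big|\gamma(x,k)-t(x)\im k\big|\le C(1+r^{1-2s}).
\end{equation}
\end{lemma}

\begin{proof}
For $|k|\le1$, \eqref{g1} is clear. For $|k|\ge1$ let $n^\sharp$ be the mollification of $n$ at the scale $1/|k|$, and let $w=v(n^\sharp+p_-)$. Then $|w|$ is comparable to $|V|$, and by \eqref{ric}
\[
w'=zn^\sharp w+v\big(z(n^2-(n^\sharp)^2)+(n^\sharp)'\big)=\big(zn+O(|k|^{1-s_1})\big)w.
\]
This gives \eqref{g1}.

Now let $k=i\kappa$ with $\kappa\ge1$. The Riccati equation can be written as
\[
2\kappa p_-=2\kappa n+\kappa(p_--n)^2/p_--(\ln p_-)'.
\]
Integrating and using Lemma \ref{wkb}, we get $\gamma(x,i\kappa)=\kappa t(x)+O(1+\kappa^{1-2s})$. Moreover $e^{2\gamma}\ge|v|^2\re p_-\ge1$. By the Herglotz representation, $\gamma-t(x)\im k$ is therefore the Poisson integral of a nonnegative measure. The mean of the Poisson kernel over $D_r^+$ is at most a constant times its value at $ir$, uniformly in the boundary point. This proves \eqref{g2}.
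\end{proof}

By \eqref{g1} and \eqref{sym}, both $T(1,-1)^T$ and $T(1,1)^T$ are bounded by $C\exp(C|k|^{1-s_1})$ for real $k$. Duhamel's formula for $\partial_kT$ and the inequality $|a|\ge1$ then give
\begin{equation}\label{real}
\|T\|+\|\partial_kT\|+|\partial_k\mu|\le C\exp(C|k|^{1-s_1}),\qquad k\in\R.
\end{equation}

\subsection*{Analytic continuation}
The next lemma is the source of the quantity $\Lambda$.

\begin{lemma}\label{cont}
There is a constant $A\ge2$, depending only on $\Q$, such that the following holds for $k_0<\infty$ and $q,\tilde q\in\Q$.
\begin{itemize}
\item[(i)] If $|\mu-\tilde\mu|\le2\eps$ on $(0,k_0)$ and $\Lambda\ge A(1+k_0)$, then $|\mu-\tilde\mu|\le e^{-c\Lambda}$ on $(0,c\Lambda)$.
\item[(ii)] If $\mu-\tilde\mu=O(k^N)$ as $k\to0$ for an integer $N\ge A\Lambda$, then $|d-\tilde d|\le\eps$ on $(0,k_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\mathcal F=b\tilde a-\tilde ba$ is entire and bounded by $Ce^{C|k|}$. For real $k$ we have $|a+b|\ge(|a|+|b|)^{-1}$, and so
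\[
|\mu-\tilde\mu|\le|\mathcal F|\le Ce^{C|k|}|\mu-\tilde\mu|,\qquad |d-\tilde d|\le Ce^{C|k|}|\mathcal F|.
\]
Let $\mathcal F_N$ be the Taylor polynomial of $\mathcal F$ of degree $N-1$. Cauchy's estimates on $|k|=N$ give $|\mathcal F-\mathcal F_N|\le(C_1|k|/N)^N$ for $|k|\le N/2$, with a constant $C_1\ge1$.

(i) Here $\Lambda\le2L/\ln(e+L/k_0)$. Take $N=\lfloor c_1\Lambda\rfloor$, with $c_1$ small and then $A$ large, so that $k_0\le N/2$. After enlarging $C_1$, we have $|\mathcal F_N|\le C_1^N\eps+(C_1k_0/N)^N$ on $[-k_0,k_0]$. By Chebyshev's inequality for polynomials, this bound extends to $k\ge k_0$ at the cost of a factor $(2k/k_0)^N$. Hence
\[
|\mathcal F(k)|\le\eps(C_1N/k_0)^N+2(2C_1k/N)^N,\qquad k_0\le k\le N/2.
\]
For small $c_1$ we have $N\le L/2$ and $N\ln(C_1N/k_0)\le L/2$. Thus $|\mu-\tilde\mu|\le3e^{-N}$ for $0<k\le N/(2eC_1)$.

(ii) Now $\mathcal F_N=0$, so $|d-\tilde d|\le(Ck_0/N)^N$ on $(0,k_0)$. With $\xi=L/k_0$,
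\[
N/k_0\ge A\big(1+\xi/\ln(e+\xi)\big)\ge cA(e+\xi)^{1/2}.
\]
For large $A$ this yields $N\ln(N/(Ck_0))\ge\frac12N\ln(e+\xi)\ge AL/2\ge L$.
\end{proof}

\section{Comparison of two media}\label{sec:comp}

For two points $x,y$ and $\im k\ge0$, let $\Pi(k)$ be the matrix that maps $\tilde V(y,k)$ to $V(x,k)$ and $\tilde U(y,k)$ to $U(x,k)$. Then $\det\Pi=1$, and
\begin{equation}\label{Pi}
\Pi=T(x,k)\left[I+\frac{\mu-\tilde\mu}2\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\right]\tilde T(y,k)^{-1}.
\end{equation}
In particular $\Pi(0)=I$. Put $P=T(x,k)\tilde T(y,k)^{-1}$. By \eqref{sym} and \eqref{real},
\begin{equation}\label{jump}
\|\Pi(k)-P(k)\|+\|\Sigma\Pi(-k)\Sigma-P(k)\|\le Ce^{C|k|^{1-s_1}}|\mu(k)-\tilde\mu(k)|,\quad k\in\R.
\end{equation}
In this section functions without a tilde are evaluated at $x$, and those with a tilde at $y$. Let $h(k)=\gamma(x,k)-\tilde\gamma(y,k)$. Lemma \ref{wkb} gives
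\begin{equation}\label{cross}
|V||\tilde U|+|U||\tilde V|\le C\beta^3e^{|h|}.
\end{equation}
Since $\Pi\tilde V=V$, $\|\Pi^{-1}\|=\|\Pi\|$ and $\det(\tilde V,\tilde U)=2$, it follows that
\begin{equation}\label{norm}
|h|-C\le\ln\|\Pi\|\le|h|+3\ln\beta+C.
\end{equation}
We shall read off the difference of the media from $G=n\Pi_{11}-\tilde n\Pi_{22}$, which satisfies
\begin{equation}\label{G}
G(0)=n-\tilde n,\qquad 2G=(n\tilde p_+-\tilde np_-)v\tilde u+(n\tilde p_--\tilde np_+)u\tilde v.
\end{equation}

\begin{theorem}\label{smooth}
Let $s\ge1$ and $q,\tilde q\in\Q$. For every $R>0$,
\[
\|q-\tilde q\|_{L^\infty}\le C\left(\int_0^R|\mu(k)-\tilde\mu(k)|\frac{dk}k+R^{-s}\right).
\]
\end{theorem}

\begin{proof}
We may assume that $R\ge1$. Denote the expression in parentheses by $\mathcal E$. Fix $x\in[0,1]$ and define $y=y(x)$ by $\tilde t(y)=t(x)$. By \eqref{g1}, $|h|\le C$. Put
\[
\Theta(z)=z\int_0^xS(\cdot,z)-z\int_0^y\tilde S(\cdot,-z),\qquad
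\mathcal A(z)=n\tilde S(y,-z)-\tilde nS(x,z).
\]
Both are polynomials in $1/z$ with bounded coefficients, and $\mathcal A$ has no constant term. By \eqref{ric},
\[
v\tilde u=(1+\tilde\mu)\exp\Big(z\int_0^xp_--z\int_0^y\tilde p_+\Big).
\]
Let $|k|\ge1$. Lemma \ref{wkb} gives $|\tilde\mu|\le|1-\tilde d|\le C\beta^\nu|k|^{-s}$, and shows that the exponent equals $\Theta(z)+O(\beta^\nu|k|^{1-s})$. Therefore
\[
v\tilde u=e^{\Theta(z)}+O(\beta^{\nu+3}|k|^{1-s}).
\]
Indeed, this is immediate if $\beta^\nu|k|^{1-s}\le1$, and otherwise it follows from \eqref{cross}. Also $n\tilde p_+-\tilde np_-=\mathcal A(z)+O(\beta^\nu|k|^{-s})$. The second term in \eqref{G} has the same expansion with $-z$ in place of $z$. As $\mathcal A=O(1/|k|)$, we obtain
\[
2G=\mathcal A(z)e^{\Theta(z)}+\mathcal A(-z)e^{\Theta(-z)}+O(\beta^{\nu+3}|k|^{-s}).
\]
The main term is even, and vanishes at infinity. Truncating its Laurent series gives
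\begin{equation}\label{Gexp}
G(k)=\sum_{0<2j\le m}g_jk^{-2j}+O(\beta^{\nu+3}|k|^{-s}).
\end{equation}

Let $\chi(k)=(1-(k/R)^{2m+2})^{\nu+3}$, so that $|\chi|\le C\beta^{-\nu-3}$ on $|k|=R$. Cauchy's theorem for $G\chi/k$ in $D_R^+$, indented at the origin, gives
\[
\pi iG(0)=\int_0^R\big(G(k)-G(-k)\big)\chi(k)\frac{dk}k+i\int_0^\pi(G\chi)(Re^{i\theta})\,d\theta.
\]
The sum in \eqref{Gexp}, multiplied by $\chi$, contains only nonzero even powers of $k$. These have integral zero over the semicircle, so the last integral is $O(R^{-s})$. By \eqref{jump}, $|G(k)-G(-k)|\le C|\mu-\tilde\mu|$ for real $k$. Hence $|n(x)-\tilde n(y(x))|\le C\mathcal E$ on $[0,1]$. Since $y(0)=0$ and $y'=n(x)/\tilde n(y)$, we also have $|y(x)-x|\le C\mathcal E$. The theorem follows because $\tilde n$ is Lipschitz.
\end{proof}

For $0<s<1$ we write
\[
\sigma=\min\{s,\ 2s(1+s)/3\}.
\]

\begin{theorem}\label{rough}
Let $0<s<1$. There is a constant $C_0$, depending only on $\Q$, such that if $q,\tilde q\in\Q$, $R>0$ and $|\mu-\tilde\mu|\le\exp(-C_0R^{1-s})$ on $(0,4R)$, then $\|q-\tilde q\|_{L^\infty}\le CR^{-\sigma}$.
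\end{theorem}

\begin{proof}
We may assume that $R$ is large. Fix $x\in[0,1]$. For $|\tau|\le1$ define $y_\tau$ by $\tilde t(y_\tau)=t(x)+\tau$, and let $\Pi_\tau$ and $h_\tau$ correspond to the pair $(x,y_\tau)$. Extend them to $\im k<0$ by $\Pi_\tau(k)=\Sigma\Pi_\tau(-k)\Sigma$ and $h_\tau(k)=h_\tau(-k)$. Then $h_\tau$ is continuous, $h_\tau(\bar k)=h_\tau(k)$, and \eqref{norm} holds in both half-planes.

\emph{Step 1: removing the jump.} Let $J(\xi)=\Pi_\tau(\xi)-\Sigma\Pi_\tau(-\xi)\Sigma$ for real $|\xi|\le4R$. By \eqref{real}, \eqref{Pi} and \eqref{jump},
\[
\|J\|\le Ce^{(C-C_0)R^{1-s}},\qquad\|J'\|\le Ce^{CR^{1-s}}.
\]
If $C_0$ is large, the $C^{1/2}$ norm of $J$ is therefore at most $R^{-3}$, and its Cauchy integral over $[-4R,4R]$ is at most $R^{-2}$ in $D_{3R}$. Subtracting this integral from $\Pi_\tau$, we obtain a matrix $\hat\Pi_\tau$ that is holomorphic in $D_{3R}$ and satisfies $\|\hat\Pi_\tau-\Pi_\tau\|\le R^{-2}$.

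The function $\ln\|\hat\Pi_\tau\|$ is subharmonic and obeys the bounds \eqref{norm}. The mean of $\ln\beta$ over $D(k,H)$ is at most $C\ln(2+|k|/H)$. Consequently
\begin{equation}\label{submean}
|h_\tau(k)|\le\avg_{D(k,H)}|h_\tau|+C\ln(2+|k|/H)\qquad\text{if }D(k,H)\subset D_{3R}.
\end{equation}

\emph{Step 2: choosing $\tau$.} We claim that there are $\tau$ and $r$ such that
\begin{equation}\label{claim}
cR^{\sigma/s}\le r\le R,\qquad |h_\tau|\le C\ \text{ in }D_r.
\end{equation}
By \eqref{g2} and \eqref{submean}, $|h_0|\le C(1+R^{1-2s})$ in $D_R$. If $s\ge1/2$, this is \eqref{claim} with $\tau=0$ and $r=R$. If $s<1/2$, we note that \eqref{g1} gives
\[
\big|h_\tau(k)-h_{\tau'}(k)+(\tau-\tau')|\im k|\big|\le C+C|\tau-\tau'||k|^{1-s},
\]
and \eqref{claim} follows from Lemma \ref{harm} in the Appendix.

\emph{Step 3: conclusion.} Fix this $\tau$ and drop it from the notation. We have $\|\hat\Pi\|\le C\beta^3$ in $D_r$, and so $\|\hat\Pi\|\le C$ in $D_{r/2}$ by subharmonicity. Cauchy's estimate gives $\|\hat\Pi(1/R)-\hat\Pi(0)\|\le C/(rR)$. At both points $\hat\Pi=P+O(R^{-2})$ by \eqref{jump}, and $P_{12}(k)=ik(x-y)+O(k^2)$. Therefore $|x-y|\le C/r$.

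Next let $\hat G=n\hat\Pi_{11}-\tilde n\hat\Pi_{22}$. By \eqref{G}, \eqref{cross} and Lemma \ref{wkb}, $|\hat G|\le C\beta^{\nu+3}r^{-s}$ on $|k|=r/2$. The maximum principle for $(1-4k^2/r^2)^{\nu+3}\hat G(k)$ gives $|n(x)-\tilde n(y)|\le Cr^{-s}$. Since $\tilde n\in C^s$, we conclude that $|n(x)-\tilde n(x)|\le Cr^{-s}\le CR^{-\sigma}$.
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{sec:upper}

It suffices to treat finite $k_0$. We may assume that $\Omega_s(\eps,k_0)$ is small, since $\|q-\tilde q\|_{L^\infty}\le2M$. Then $\Lambda$ and $L$ are large. Let $A$ be the constant of Lemma \ref{cont}, and recall that $|\mu-\tilde\mu|\le Ck$ for $k>0$.

\emph{Case 1: $\Lambda<A(1+k_0)$.} Then $k_0\ge c\Lambda$. If $s\ge1$, we apply Theorem \ref{smooth} with $R=\min\{k_0,1/\eps\}$. We have $R^{-s}\le C\Lambda^{-s}+\eps$, and the integral is at most
\[
\int_0^{1/\eps}\min\{2\eps,Ck\}\frac{dk}k\le C\eps L.
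\]
If $s<1$, we apply Theorem \ref{rough} with $R=\min\{k_0/4,\,cL^{1/(1-s)}\}$, where $c$ is so small that $2\eps\le\exp(-C_0R^{1-s})$.

\emph{Case 2: $\Lambda\ge A(1+k_0)$.} By Lemma \ref{cont}(i), $|\mu-\tilde\mu|\le e^{-c\Lambda}$ on $(0,c\Lambda)$. Take $R=c\Lambda/4$. If $s\ge1$, Theorem \ref{smooth} gives the bound $C(\Lambda e^{-c\Lambda}+\Lambda^{-s})\le C\Lambda^{-s}$. If $s<1$, Theorem \ref{rough} applies because $\Lambda$ is large, and gives the bound $C\Lambda^{-\sigma}$. \qed

\section{Proof of Theorem \ref{lower}}\label{sec:lower}

For $s\ge1$ we obtain the two terms of $\Omega_s$ by separate examples. For $s<1$ a single construction covers all cases.

\subsection*{The term $\Lambda^{-s}$}
Let $k_0<\infty$ and $N=\lceil A\Lambda\rceil$. Fix $\chi\in C_c^\infty(0,1)$ with $\max|\chi|=1$. For $\xi$ on the boundary of the cube $[-1,1]^N$ put
\[
q_\xi(x)=cN^{-s}\sum_{j=1}^N\xi_j\chi(Nx-j+1).
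\]
If $c$ is small, then $q_\xi\in\Q$. The Taylor coefficients of $\mu$ in the variable $z$ are real and depend continuously on $\xi$, and $\mu(0)=0$. By the Borsuk--Ulam theorem, there is $\xi$ for which $q_\xi$ and $q_{-\xi}$ have the same coefficients of orders $1,\dots,N-1$. By Lemma \ref{cont}(ii) their impedances differ by at most $\eps$ on $(0,k_0)$, whereas $\|q_\xi-q_{-\xi}\|_{L^\infty}=2cN^{-s}$.

\subsection*{Travel time coordinates}
Let $f$ be real, bounded and compactly supported, with $\int f=0$, and put $\psi_f(t)=2\int_{-\infty}^tf$. If $\supp f\subset[0,1/2]$, we define a medium $q_f$ by
\[
x(t)=\int_0^te^{-\psi_f},\qquad n(x(t))=e^{\psi_f(t)}.
\]
It belongs to $\Q$ when $\|\psi_f\|_{C^s}$ is small enough. The functions $w_\pm=\frac12(n^{1/2}Y_1\pm n^{-1/2}Y_2)$ satisfy the Dirac system
\begin{equation}\label{dirac}
\partial_tw_\pm=\pm ikw_\pm+fw_\mp.
\end{equation}
The solution equal to $(e^{ikt},0)$ to the right of $\supp f$ equals $(a_fe^{ikt},b_fe^{-ikt})$ to the left of it. We put $\mu_f=b_f/a_f$; this is the reflection coefficient of $q_f$. With $g^*(k)=g(-k)$, we have $a_fa_f^*-b_fb_f^*=1$, and $a_f^*=\overline{a_f}$, $b_f^*=\overline{b_f}$ for real $k$. Iterating \eqref{dirac} gives, for real $k$,
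\begin{equation}\label{born}
|a_f|+|b_f|\le e^{\|f\|_{L^1}},\qquad
\Big|b_f+\int fe^{2ikt}dt\Big|\le\sinh\|f\|_{L^1}-\|f\|_{L^1}.
\end{equation}
We use three more consequences of \eqref{dirac}.
\begin{itemize}
\item The translate $f(\cdot-t_0)$ has coefficients $a_f$ and $e^{2ikt_0}b_f$.
\item The function $f^\vee(t)=f(-t)$ has coefficients $a_f$ and $b_f^*$, and $\psi_{f^\vee}(t)=-\psi_f(-t)$.
\item If $f$ is supported to the left of $g$, then
\begin{equation}\label{compose}
\mu_{f+g}=\frac{b_f+a_f^*\mu_g}{a_f+b_f^*\mu_g}.
\end{equation}
\end{itemize}

\subsection*{The term $\eps L$}
Let $s\ge1$. We may assume that $\eps\le2^{-s}$, since the example for $\eps=2^{-s}$ also serves for larger $\eps$. Fix $\chi\in C_c^\infty(-1/4,1/4)$ with $\chi(0)=1$, and let
\[
\psi_f(t)=c\eps\sum_{j=1}^J\chi\big(2^j(t-\tfrac14)\big),\qquad J=\lfloor L/(s\ln2)\rfloor.
\]
Then $\|\psi_f\|_{C^s}\le Cc$ and $\|f\|_{L^1}\le Cc\eps L$. The Fourier transform of $\chi'$ is $O(\min\{|k|,1/|k|\})$, so summing over $j$ gives $|\int fe^{2ikt}dt|\le Cc\eps$. For small $c$ we have $q_f\in\Q$, and \eqref{born} yields $|\mu_f|\le\eps/4$, hence $|d-1|\le\eps$, on the whole real line. On the other hand $\|q_f\|_{L^\infty}\ge2c\eps J$. Taking $\tilde q=0$, we obtain the term $\eps L$. This proves Theorem \ref{lower} for $s\ge1$.

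\subsection*{Media with $s<1$}

\begin{proposition}\label{example}
Let $0<s<1$. For every sufficiently large even integer $N$ there are $q,\tilde q\in\Q$ such that $\mu-\tilde\mu=O(k^N)$ as $k\to0$, and
\[
\|d-\tilde d\|_{L^\infty(\R)}\le\exp(-cN^{1-s}),\qquad\|q-\tilde q\|_{L^\infty}\ge cN^{-\sigma}.
\]
\end{proposition}

Theorem \ref{lower} for $s<1$ follows by taking $N$ comparable to a large constant times $\min\{\Lambda,L^{1/(1-s)}\}$. If the minimum is $\Lambda$, we use Lemma \ref{cont}(ii). Otherwise $\exp(-cN^{1-s})\le\eps$.

To prove the proposition we prescribe the coefficient $b_f$. Let $\mathcal P_\ell$ be the set of functions $\int g(t)e^{2ikt}dt$, with $g$ real, smooth and supported in $[-\ell,\ell]$. By the Paley--Wiener theorem, these are the entire functions with $b(-\bar k)=\overline{b(k)}$ that are $O\big((1+|k|)^{-j}e^{2\ell|\im k|}\big)$ for every $j$. The next lemma is proved in the Appendix.

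\begin{lemma}\label{realize}
Let $b\in\mathcal P_\ell$ and $b(0)=0$. There is a real smooth $f$, supported in $[-\ell,\ell]$, with $\int f=0$ and $b_f=b$. It satisfies
\begin{gather}
\ln a_f(k)=\frac1{\pi i}\int_\R\frac{\ln|a_f(\xi)|}{\xi-k}\,d\xi\qquad(\im k>0),\label{outer}\\
\|f\|_{L^\infty}\le\int_\R\min\{1,|b|\}\,dk,\qquad
\|\psi_f\|_{L^\infty}\le\int_\R\min\{1,|b|\}\frac{dk}{|k|}.\label{trace}
\end{gather}
If $|b|\le1/2$ on $\R$, then, with an absolute constant $C$,
\begin{equation}\label{lin}
\Big|\psi_f(t)-\frac1{\pi i}\int_\R b(k)e^{-2ikt}\frac{dk}k\Big|\le C\|b\|_{L^2(\R)}\|b/k\|_{L^2(\R)}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{example}]
Let $\ell=1/25$. Fix an even $\varphi\in\mathcal P_{\ell/2}$ with $\varphi(0)=1$ and $0\le\varphi<1$ on $\R\setminus\{0\}$, for instance the square of the Fourier transform of a suitable even bump. Choose $c_1>0$ with $\varphi(\xi)\le e^{-2c_1}$ for real $|\xi|\ge1$, and let $c_2=\min\{\ell,c_1/40\}$. Put
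\[
\kappa=\frac{\pi N}{2\ell},\qquad\Gamma=\lfloor\delta N^{1-s}\rfloor,\qquad
\mathcal G=\{k\in\R:\ ||k|-\kappa|\le\Gamma\}.
\]
We first choose $\delta>0$ small in terms of $\Q$, and then take $N$ large. We construct three layers $f_1,f_2,f_3$, and write $a_j,b_j,\psi_j$ for the associated functions. Each layer will satisfy $\|\psi_j\|_{C^s}\le C\delta$ with $C$ independent of $\delta$. This will follow from
\[
\|\psi\|_{C^s}\le\|\psi\|_{L^\infty}+2\|\psi\|_{L^\infty}^{1-s}\|\psi'\|_{L^\infty}^s.
\]

\emph{Step 1: a mirror.} Let $H=\pi/\kappa$, and let $\ell_1\in[c_2/2,c_2]$ be a multiple of $H$. Put $f_1=-10\Gamma\cos2\kappa t$ on $[0,\ell_1]$ and $f_1=0$ elsewhere. Then $|f_1|\le10\Gamma$ and $|\psi_1|\le C\Gamma/N$. We claim that
\begin{equation}\label{mirror}
|a_1+b_1|\ge e^{-10c_2\Gamma}\ \text{ on }\R,\qquad|a_1+b_1|\ge e^{c_2\Gamma}\ \text{ on }\mathcal G.
\end{equation}
The first bound follows from \eqref{born} and $|a_1+b_1|\ge(|a_1|+|b_1|)^{-1}$. For the second it suffices to take $|k-\kappa|\le\Gamma$. Let
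\[
X=e^{-i\kappa t}w_++e^{i\kappa t}w_-,\qquad Z=e^{-i\kappa t}w_+-e^{i\kappa t}w_-.
\]
On $[0,\ell_1]$ the pair $(X,Z)$ solves a linear system whose matrix is $H$-periodic, has size $O(\Gamma)$, and has mean
\[
\begin{pmatrix}-5\Gamma&i(k-\kappa)\\ i(k-\kappa)&5\Gamma\end{pmatrix}.
\]
Going back by one period multiplies $(X,Z)^T$ by the identity minus $H$ times this mean, up to an error $O(\Gamma^2H^2)$. Since $\Gamma H\to0$, such a step preserves the cone $|Z|\le|X|$, and in this cone it increases $|X|$ by a factor of at least $e^{2\Gamma H}$. At $t=\ell_1$ we have $X=Z$ and $|X|=1$, and at $t=0$ we have $X=a_1+b_1$. This proves \eqref{mirror}.

\emph{Step 2: a layer that is almost transparent outside $\mathcal G$.} Let $f_2$ be given by Lemma \ref{realize} for
\[
b_2(k)=e^{c_2\Gamma/2}\sin^N\Big(\frac{\ell k}N\Big)\sum_\pm\varphi\Big(\frac{k\pm\kappa}\Gamma\Big)^\Gamma\in\mathcal P_\ell.
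\]
This function vanishes to order $N$ at the origin. On the real axis $0\le b_2\le2e^{c_2\Gamma/2}$, and
\begin{equation}\label{off}
b_2(k)\le Ce^{-c_1\Gamma}\min\{1,|k|/N\}\sum_\pm\varphi\Big(\frac{k\pm\kappa}\Gamma\Big),\qquad k\in\R\setminus\mathcal G.
\end{equation}
By \eqref{trace}, $|f_2|\le C\Gamma$ and $|\psi_2|\le C\Gamma/N$. On $\mathcal G$ the power of the sine is at least $e^{-C\Gamma^2/N}$, and $\Gamma^2/N=o(\Gamma)$. Hence
\begin{equation}\label{on}
b_2(k)\ge e^{c_2\Gamma/4}\qquad\text{for }|k-\kappa|\le c\Gamma.
\end{equation}

We also need the phase of $a_2$. Put
\[
\tau=\frac2\pi\int_{\kappa/2}^\infty\ln|a_2(\xi)|\frac{d\xi}{\xi^2},\qquad
\theta=\frac2\pi\int_{\kappa/2}^\infty\ln|a_2(\xi)|\frac{d\xi}{\xi^4}.
\]
Since $|a_2|^2=1+b_2^2$, the bounds above show that $\tau$ is comparable to $\Gamma^2/N^2$ and $\theta$ to $\Gamma^2/N^4$. Thus $\tau\to0$, and $\theta$ is comparable to $N^{-2-2s}$. On $[-\kappa/2,\kappa/2]$ both $b_2$ and $b_2'$ are $O(e^{-cN})$, because $|\sin(\ell k/N)|\le2^{-1/2}$ there. Expanding the kernel in \eqref{outer}, we find for real $|k|\le\kappa/4$ that
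\begin{equation}\label{phase}
\ln a_2(k)=-i\tau k-i\theta k^3\big(1+O(k^2/\kappa^2)\big)+O(e^{-cN}).
\end{equation}

\emph{Step 3: an object behind this layer.} If $s\ge1/2$, we set $f_3=0$. Suppose that $s<1/2$. Fix a real odd $W_0\in C_c^\infty(-1,1)$ whose maximum is attained at a single point $t_*$, with $W_0'''(t_*)\ne0$. Put
\[
g_0(\xi)=i\xi\int W_0(t)e^{2i\xi t}dt,\qquad
W_\vartheta(t)=\frac1{\pi i}\int g_0(\xi)e^{-i\vartheta\xi^3-2i\xi t}\frac{d\xi}\xi.
\]
Then $g_0\in\mathcal P_1$ is even, and $W_\vartheta=W_0-\frac\vartheta8W_0'''+O(\vartheta^2)$ uniformly on $\R$. Since $W_0'''$ is even,
\[
\max W_\vartheta+\min W_\vartheta=-\tfrac\vartheta4W_0'''(t_*)+o(\vartheta).
\]
We fix a small $\vartheta>0$ such that
\begin{equation}\label{asym}
\min W_\vartheta<0<\max W_\vartheta,\qquad\max W_\vartheta\ne-\min W_\vartheta.
\end{equation}

Let $r=(\vartheta/\theta)^{1/3}$. It is comparable to $N^{2(1+s)/3}$, so $r=o(N)$. Fix an integer $J=J(s)$ such that $\Gamma(r/N)^{2J}\to0$, and define
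\[
g(k)=\delta r^{-s}g_0(k/r)\big(1-\sin^{2J}(\ell k/N)\big)^\Gamma,\qquad b_3(k)=a_2(k)e^{i\tau k}g(k).
\]
By \eqref{dirac}, $a_2=O(e^{4\ell|\im k|})$. Since $\tau$, $1/r$ and $\Gamma/N$ tend to zero, $b_3\in\mathcal P_{3\ell}$. Let $f_3$ be given by Lemma \ref{realize}.

Outside $\mathcal G$ we have $|a_2|\le2$. On $\mathcal G$ we have $|a_2|\le3e^{c_2\Gamma/2}$ and $1-\sin^{2J}(\ell k/N)\le J(\ell\Gamma/N)^2\to0$. Hence $|b_3(k)|\le2\delta r^{-s}|g_0(k/r)|$ on $\R$. By \eqref{trace}, $|f_3|\le C\delta r^{1-s}$ and $|\psi_3|\le C\delta r^{-s}$. The right side of \eqref{lin} is $O(r^{-2s})$. By \eqref{phase} and dominated convergence,
\begin{equation}\label{profile}
\delta^{-1}r^s\psi_3(t/r)\longrightarrow W_\vartheta(t)\quad\text{uniformly on $\R$, as }N\to\infty.
\end{equation}

\emph{Step 4: the two media and their data.} Let $q=q_f$ and $\tilde q=q_{\tilde f}$, where
\[
f=f_1+f_2(\cdot-2\ell)+f_3(\cdot-7\ell),\qquad\tilde f=f_1+f_3^\vee(\cdot-7\ell-\tau).
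\]
In each sum the layers do not overlap, and they lie in $[0,1/2]$. For small $\delta$, both media belong to $\Q$.

Let $\zeta$, $\tilde\zeta$ and $\zeta_3$ be the reflection coefficients of $f-f_1$, $\tilde f-f_1$ and $f_3(\cdot-7\ell)$. We now take $k$ real. Then $|\zeta_3|\le1/2$. Since $g$ is even, the definition of $b_3$ gives the exact identity
\[
\tilde\zeta=(a_2^*/a_2)\,\zeta_3,
\]
which is trivial when $f_3=0$. With $B=e^{4ik\ell}b_2$, formula \eqref{compose} yields
\[
\zeta-\tilde\zeta=\frac{B-B^*\zeta_3\tilde\zeta}{a_2+B^*\zeta_3},\qquad
1-|\zeta|^2=\frac{1-|\zeta_3|^2}{|a_2+B^*\zeta_3|^2}.
\]
Thus $|\zeta-\tilde\zeta|\le C|b_2/a_2|$, $1-|\zeta|\ge c|a_2|^{-2}$ and $|\tilde\zeta|\le1/2$. Applying \eqref{compose} once more, we get
\[
d=\frac{(a_1-b_1)-(a_1-b_1)^*\zeta}{(a_1+b_1)+(a_1+b_1)^*\zeta},
\]
and the same formula for $\tilde d$ with $\tilde\zeta$. This M\"obius map has determinant $-2$, so
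\[
|d-\tilde d|\le\frac{2|\zeta-\tilde\zeta|}{|a_1+b_1|^2(1-|\zeta|)(1-|\tilde\zeta|)}\le\frac{C|a_2b_2|}{|a_1+b_1|^2}.
\]
In particular $\mu-\tilde\mu=O(k^N)$. By \eqref{mirror} and \eqref{off}, the right side is at most $Ce^{c_2\Gamma-2c_2\Gamma}$ on $\mathcal G$, and at most $Ce^{-c_1\Gamma+20c_2\Gamma}$ outside $\mathcal G$. Hence $|d-\tilde d|\le Ce^{-c_2\Gamma}$ on $\R$.

\emph{Step 5: the distance between the media.} Let $s\ge1/2$. Then $\|q-\tilde q\|_{L^\infty}=\|q_2\|_{L^\infty}$, where $q_2$ is the medium defined by $f_2(\cdot-2\ell)$. For real $k$, the solutions of \eqref{sys} for this medium satisfy $\big|(|Y|^2)'\big|\le|kq_2||Y|^2$. Applied to $F$ at $k=\kappa$, this gives $b_2(\kappa)^2\le\exp(\kappa\|q_2\|_{L^\infty})$. By \eqref{on}, $\|q_2\|_{L^\infty}\ge c\Gamma/\kappa\ge cN^{-s}$.

Let $s<1/2$. Then $\psi_1$ and $\psi_2$ are $O(N^{-s})=o(r^{-s})$. By \eqref{profile} and the formula for $\psi_{f^\vee}$,
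\[
\max\ln n=\delta r^{-s}\big(\max W_\vartheta+o(1)\big),\qquad
\max\ln\tilde n=\delta r^{-s}\big(-\min W_\vartheta+o(1)\big).
\]
By \eqref{asym}, $\|q-\tilde q\|_{L^\infty}\ge cr^{-s}\ge cN^{-2s(1+s)/3}$.
\end{proof}

\section{Appendix}

We first prove the lemma used in Theorem \ref{rough}. The argument follows the iteration schemes of De Giorgi and Campanato. It shows that $h_\tau$ almost vanishes on the real axis, so that after a suitable shift in $\tau$ it behaves like a multiple of $\im k^3$.

\begin{lemma}\label{harm}
Let $0<s<1/2$ and $B\ge1$. For $|\tau|\le1$ let $h_\tau$ be a real continuous function on $\overline{D_R}$, harmonic off the real axis, with $h_\tau(\bar k)=h_\tau(-k)=h_\tau(k)$. Assume that
\begin{itemize}
\item[(a)] $|h_\tau(k)|\le\avg_{D(k,H)}|h_\tau|+B\ln(2+|k|/H)$ whenever $D(k,H)\subset D_R$;
\item[(b)] $\big|h_\tau(k)-h_{\tau'}(k)+(\tau-\tau')|\im k|\big|\le B+B|\tau-\tau'||k|^{1-s}$;
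\item[(c)] $|h_0|\le BR^{1-2s}$.
\end{itemize}
If $R$ is large enough, there are $\tau$ and $r\in[cR^{2(1+s)/3},R]$ such that $|h_\tau|\le C$ in $D_r$. All constants depend only on $s$ and $B$.
\end{lemma}

\begin{proof}
\emph{Step 1.} There is $c_*\in(0,1)$ such that every harmonic function $h$ in $D_1^+$ with $|h|\le1$ satisfies
\begin{equation}\label{gain}
\avg_{D_{1/2}^+}|h-\lambda\im k|\le1-c_*\qquad\text{for some }\lambda\in\{-1,0,1\}.
\end{equation}
Otherwise, by normal families and dominated convergence, there would be such an $h$ for which all three means are at least $1$. The choice $\lambda=0$ forces $h\equiv\pm1$, and then $\lambda=\pm1$ gives a contradiction. We fix $\vartheta\in(0,1/4)$ with $\vartheta+(1-2\vartheta)^{-2}(1-c_*)\le1-c_*/2$.

\emph{Step 2.} We show that there is $\eta\in(0,s/2]$ with the following property. If $|\tau|\le1/2$, $r\le R$, $E\ge1$, $E^{1+s}\le r/4$ and $|h_\tau|\le E$ in $D_r$, then
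\begin{equation}\label{bdry}
|h_\tau|\le CE^{1-\eta}\qquad\text{on }[-r/2,r/2].
\end{equation}
Fix $\xi\in[-r/2,r/2]$, and let $\omega(H)=\sup_{D(\xi,H)}|h_\tau|$. Suppose that $\frac r2E^{-s/2}\le H\le\frac r2$ and $\omega(H)>0$. Apply \eqref{gain} to $h_\tau(\xi+H\,\cdot)/\omega(H)$, and put $\tau'=\tau+\lambda\omega(H)/H$. Then $|\tau'-\tau|\le2E^{1+s/2}/r\le1/2$. By (b) and $E\le r$,
\[
h_{\tau'}=h_\tau-\lambda\omega(H)|\im k|/H+O(E^{1-s/2})\qquad\text{in }D_r.
\]
For $k\in D(\xi,\vartheta H)$, apply (a) to $h_{\tau'}$ on the disc $D(k,(\frac12-\vartheta)H)\subset D(\xi,H/2)$. The logarithmic term is $O(\ln(2+E))$. By \eqref{gain} and the choice of $\vartheta$,
\[
\omega(\vartheta H)\le(1-c_*/2)\,\omega(H)+CE^{1-s/2}.
\]
We iterate this, starting from $H=r/2$, until $H<\frac r2E^{-s/2}$. The result is \eqref{bdry}.

\emph{Step 3.} Let $\delta=1/16$ and $r_j=\delta^jR$. Define
\[
X_0=32BR^{1-2s},\qquad X_{j+1}=\delta^3X_j+C_1X_j^{1-\eta},
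\]
where $C_1$ is specified in Step 4. Fix $X_*\ge1$ with $C_1X_*^{-\eta}\le\delta^3$. For large $R$ we have $X_0\ge X_*$. As long as $X_j\ge X_*$, we have $X_{j+1}\le\delta^2X_j$, so there is a first index $J$ with $X_J<X_*$. The sum $\sum_{j<J}X_j^{-\eta}$ is bounded by a geometric series. Therefore
\[
\delta^3X_*\le X_J=\delta^{3J}X_0\prod_{j<J}\big(1+C_1\delta^{-3}X_j^{-\eta}\big)\le C\delta^{3J}R^{1-2s},
\]
which gives $r_J\ge cR^{2(1+s)/3}$. Also, since $X_j\le\delta^{2j}X_0$,
\begin{equation}\label{small}
X_j^{1+s}/r_j\le C\delta^jR^{-s},\qquad j<J.
\end{equation}

\emph{Step 4.} We construct real numbers $\tau_j,\kappa_j,\epsilon_j$ for $0\le j\le J$ such that
\[
\big|h_{\tau_j}-\kappa_j\im(k/r_j)^3\big|\le\epsilon_j\ \text{ in }D_{r_j}^+,\qquad|\kappa_j|+32\epsilon_j\le X_j,
\]
and $|\tau_{j+1}-\tau_j|\le X_j/r_j$. We start with $\tau_0=\kappa_0=0$ and $\epsilon_0=BR^{1-2s}$. Suppose that stage $j<J$ has been reached. For large $R$, \eqref{small} shows that $|\tau_j|\le1/2$ and that Step 2 applies with $E=X_j$ and $r=r_j$.

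Let $g=h_{\tau_j}-\kappa_j\im(k/r_j)^3$. Let $g_1$ be the bounded harmonic function in $D_{r_j/2}^+$ that equals $g$ on the arc and vanishes on the diameter. Then $|g_1|\le\epsilon_j$, and $|g-g_1|\le CX_j^{1-\eta}$ by \eqref{bdry}. By odd reflection and the symmetry $g_1(-\bar k)=g_1(k)$,
\[
g_1=\sum_{l\text{ odd}}\alpha_l\im(k/r_j)^l,\qquad|\alpha_l|\le2^{l+1}\epsilon_j.
\]
In $D_{r_{j+1}}^+$ the terms with $l\ge5$ contribute at most $128\delta^5\epsilon_j=\delta^3\epsilon_j/2$. Put
\[
\tau_{j+1}=\tau_j+\alpha_1/r_j,\qquad\kappa_{j+1}=\delta^3(\kappa_j+\alpha_3).
\]
By (b), the change of $\tau$ removes the term $l=1$, with an error $O(1+X_jr_j^{-s})=O(X_j^{1-\eta})$. We may thus take $\epsilon_{j+1}=\delta^3\epsilon_j/2+CX_j^{1-\eta}$, where $C$ depends only on $s$ and $B$. With $C_1=32C$,
\[
|\kappa_{j+1}|+32\epsilon_{j+1}\le\delta^3\big(|\kappa_j|+16\epsilon_j+16\epsilon_j\big)+C_1X_j^{1-\eta}\le X_{j+1}.
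\]
This completes the induction. Finally, $|h_{\tau_J}|\le X_J<X_*$ in $D_{r_J}$.
\end{proof}

It remains to prove Lemma \ref{realize}. We use the inverse scattering theorem for the defocusing Zakharov--Shabat system \cite{BC}, \cite[Part One, Chapters I and II]{FT}, in the following form. For a complex Schwartz function $f$, consider
\[
\partial_tw_+=ikw_++\bar fw_-,\qquad\partial_tw_-=-ikw_-+fw_+,
\]
and define $a_f$ and $b_f$ as in Section \ref{sec:lower}, using asymptotics at $t=\pm\infty$.

\medskip
{\it The map $f\mapsto b_f/a_f$ is a bijection from the Schwartz class onto the set of Schwartz functions with supremum norm less than one. Moreover $|a_f|^2-|b_f|^2=1$ on $\R$, and $a_f$ is given in the upper half-plane by \eqref{outer}.}
\medskip

\begin{proof}[Proof of Lemma \ref{realize}]
Define $a$ by \eqref{outer} with $|a|^2=1+|b|^2$ on $\R$. Then $|a|\ge1$ for $\im k\ge0$, and $\mu=b/a$ is a Schwartz function with $\sup|\mu|<1$. The theorem gives $f$ with $a_f=a$ and $b_f=b$. The reflection coefficient of $\bar f$ is $\overline{\mu(-k)}=\mu(k)$, so $f$ is real. Since $b_f(0)=-\sinh\int f$, we have $\int f=0$.

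Let $W^-$ be the solution of \eqref{dirac} asymptotic to $(0,e^{-ikt})$ at $-\infty$, and $W^+$ the solution asymptotic to $(e^{ikt}/a,0)$ at $+\infty$. They are holomorphic for $\im k>0$ and smooth up to the real axis, and $W^+_+W^-_--W^+_-W^-_+=1$. For fixed $t$, integration by parts in their Volterra equations gives, as $k\to\infty$ with $\im k\ge0$,
\begin{align*}
e^{ikt}W^-&=\Big(-\frac{f(t)}{2ik}+O(k^{-2}),\ 1+O(k^{-1})\Big),\\
e^{-ikt}W^+&=\Big(1+O(k^{-1}),\ \frac{f(t)}{2ik}+O(k^{-2})\Big).
\end{align*}
The identity $\partial_t(|w_+|^2-|w_-|^2)=-2\im k\,|w|^2$ shows that $|W^-_-|>|W^-_+|$ and $|W^+_+|>|W^+_-|$. For $|\lambda|=1$ the functions
\[
\mathfrak m_-=e^{ikt}(W^-_-+\lambda W^-_+),\qquad\mathfrak m_+=e^{-ikt}(W^+_++\bar\lambda W^+_-)
\]
therefore have no zeros for $\im k\ge0$, and $\mathfrak m_\pm-1$ belong to the Hardy space $H^2$ of the upper half-plane. For real $k$ we have $W^+=(\overline{W^-_-},\overline{W^-_+})+\mu W^-$, that is,
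\begin{equation}\label{RH}
\mathfrak m_+=\overline{\mathfrak m_-}+\bar\lambda\mu e^{-2ikt}\mathfrak m_-.
\end{equation}
Let $\Phi=\ln(\mathfrak m_+\mathfrak m_-)$, with the branch that vanishes at infinity. On the real axis,
\begin{equation}\label{arg}
\im\Phi=\operatorname{Arg}\big(1+\bar\lambda\mu e^{-2ikt}\mathfrak m_-/\overline{\mathfrak m_-}\big),\qquad
|\im\Phi|\le\frac\pi2|\mu|\le\frac\pi2\min\{1,|b|\}.
\end{equation}
For $\lambda=i$, the asymptotics and the Wronskian give $\Phi=-f(t)/k+O(k^{-2})$. For $\lambda=1$, solving \eqref{dirac} at $k=0$ gives $\mathfrak m_\pm(0)=e^{\psi_f(t)/2}$. By Cauchy's theorem,
\begin{equation}\label{tr}
f(t)=\frac1\pi\int_\R\im\Phi\,dk\quad(\lambda=i),\qquad
\psi_f(t)=\frac1\pi\int_\R\im\Phi\,\frac{dk}k\quad(\lambda=1).
\end{equation}
Together with \eqref{arg}, this proves \eqref{trace}.

From now on let $\lambda=1$. If $t\le-\ell$, then $\mu e^{-2ikt}\mathfrak m_-\in H^2$. By \eqref{RH}, both $\mathfrak m_--1$ and its conjugate lie in $H^2$. Thus $\mathfrak m_-=1$ and $\psi_f(t)=0$. The same argument applies to $f^\vee$, whose coefficient $b^*$ lies in $\mathcal P_\ell$. Hence $\supp f\subset[-\ell,\ell]$.

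Finally, suppose that $|b|\le1/2$. Projecting \eqref{RH} onto the orthogonal complement of $H^2$ gives $\|\mathfrak m_--1\|_{L^2}\le\|\mu\mathfrak m_-\|_{L^2}$, and so $\|\mathfrak m_--1\|_{L^2}\le2\|b\|_{L^2}$ for every $t$. For $t>\ell$ we have $\mathfrak m_-=a-b^*e^{2ikt}$, whence $\|a-1\|_{L^2}\le3\|b\|_{L^2}$. By \eqref{arg},
\[
\big|\im\Phi-\im(be^{-2ikt})\big|\le C|b|\big(|b|+|a-1|+|\mathfrak m_--1|\big).
\]
Since $\re(be^{-2ikt})$ is even in $k$, \eqref{lin} follows from \eqref{tr} and the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
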